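\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}
    \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
    \newtheorem*{remark}{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\renewcommand{\phi}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bS}{\bar{S}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}
\title[Fusion functors, integrals, and star-autonomy]{Fusion functors,
integrals, and star-autonomous categories of coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
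\begin{abstract}
We give a necessary and sufficient condition for the category $\C^G$ of
coalgebras for a monoidal comonad $G$ on a $*$-autonomous category $\C$ to
be $*$-autonomous. The underlying functor is not required to preserve
internal homs or dualizing objects. For the comodules over a Hopf algebra with
invertible antipode, when $\C$ is braided and has coequalizers, the condition
reduces to the existence of an integral which is an extremal epimorphism.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a monoidal comonad on a monoidal category $\C$ which is
$*$-autonomous in the sense of Barr~\cite{B95}. Pastro and Street~\cite{PS}
proved that the category $\C^G$ of Eilenberg-Moore coalgebras is
$*$-autonomous provided $G$ carries a pair of antipodes subject to six axioms;
see also~\cite{P}. The autonomous case is due to Brugui\`eres and
Virelizier~\cite{BV}. Once Hopf monads had been defined on arbitrary monoidal
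categories~\cite{BLV}, Hasegawa and Lemay~\cite{HL} showed that a Hopf monad
lifts a $*$-autonomous structure exactly when the dualizing object carries an
algebra structure. Demirdilek~\cite{D} has recently extended this to a lifting
theorem along conservative monoidal functors which commute with duality.

Applied to the underlying functor $U:\C^G \to \C$, these results all produce a
duality on $\C^G$ which lies over a duality on $\C$. This is a real restriction.
It forces $G$ to have a left adjoint, and so it excludes the comodules over an
infinite dimensional Hopf algebra in the category of Chu spaces
(Example~\ref{ex-chu}). It can also happen that $\C^G$ is $*$-autonomous
although no dualizing object of $\C$ has a coalgebra structure
(Example~\ref{ex-gor}). We therefore ask when $\C^G$ is $*$-autonomous, with no
condition on $U$.

We answer this question for every monoidal comonad. The answer is in terms of a
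\emph{fusion functor}: a left adjoint $F:\C \to \C^G$ which commutes with
tensoring by coalgebras, up to a twist on one side. Write $V$ for its right
adjoint. When $\C$ has coequalizers, our main theorem says that \emph{$\C^G$ is
$*$-autonomous if and only if there is a fusion functor for which the unit
coalgebra is a regular quotient of some $FJ$ and the dualizing object of $\C$ is
an algebra for the monad $VF$}. A second form of the theorem needs no
coequalizers. The internal homs and the dualizing object of $\C^G$ are
constructed in the course of the proof, and all dualizing objects are
classified. The $*$-autonomous comonads of~\cite{PS} are the case $V = U$.

In general the criterion involves a choice of $F$. For a conservative Hopf
comonad with a right adjoint we show that the cofree coalgebra functor always
suffices. Then $\C^G$ is $*$-autonomous if and only if $G$ has an integral which
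is an extremal epimorphism and some dualizing object of $\C$ is a
\emph{contramodule}. This is a descent theorem. Passage in the other direction,
from a $*$-autonomous category to the modules over a commutative algebra in it,
is treated in~\cite{CMSY} and~\cite{D}.

Section~\ref{sec-raisers} fixes notation. In Section~\ref{sec-fusion} we define
fusion functors and show that a single integral makes $V$ monadic.
Section~\ref{sec-star} contains the main result, Theorem~\ref{thm-main}. Its
sufficiency half holds for left $*$-autonomy too. We do not claim the converse
there, but give a separate necessary and sufficient test.
Section~\ref{sec-hopf} deals with Hopf comonads. Section~\ref{sec-examples}
deals with Hopf algebras, and shows by examples why the hypotheses take the
form they do.

\section{Raisers and coalgebras}\label{sec-raisers}

We use the terminology of~\cite{PS} and suppress associativity and unit
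constraints. An object $D$ of a monoidal category $\C$ is a \emph{raiser} when
there are functors $S,S':\C^\op \to \C$ and natural isomorphisms
\[
    \C(X,SY) \cong \C(X \ox Y,D) \cong \C(Y,S'X).
\]
We then have evaluations $e_X:SX \ox X \to D$ and $e'_X:X \ox S'X \to D$, and
natural morphisms $\alpha_X:X \to SS'X$ and $\beta_X:X \to S'SX$ determined by
\[
    e_{S'X}(\alpha_X \ox 1) = e'_X \qquad\text{and}\qquad
    e'_{SX}(1 \ox \beta_X) = e_X.
\]
The functor $S'$ is fully faithful if and only if $\alpha$ is invertible, and
$S$ is fully faithful if and only if $\beta$ is invertible. The raiser is
\emph{left dualizing} when $\alpha$ is invertible, and \emph{dualizing} when
both $\alpha$ and $\beta$ are. We call $\C$ \emph{(left) $*$-autonomous} when it
has a (left) dualizing object, and \emph{closed} when all objects are raisers.
In the last case we write
\[
    \C(X,[Y,Z]_l) \cong \C(X \ox Y,Z) \cong \C(Y,[X,Z]_r).
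\]

A left $*$-autonomous category is closed. Indeed, $Z \cong SS'Z$ gives
\[
    \C(X \ox Y,Z) \cong \C(X \ox Y \ox S'Z,D) \cong \C(Y \ox S'Z,S'X).
\]
The middle term is representable in $X$, so left internal homs exist; the last
term is therefore representable in $Y$.

Suppose $D$ is dualizing and put $\br{X} = \C(X,D)$. By Yoneda, each natural
transformation $\br{Y \ox -} \to \br{X \ox -}$ is induced by a unique morphism
$X \to Y$. Since $S$ and $S'$ are inverse equivalences, there are natural
\emph{rotation} isomorphisms
\[
    \br{SSY \ox X} \cong \br{X \ox Y} \cong \br{Y \ox S'S'X}.
\]
We also use the fact that the dualizing objects are, up to isomorphism, exactly
the $SL$ with $L$ invertible for the tensor
product~\cite[Proposition~2.3]{BD}.

Now let $G = (G,\delta,\epsilon,\phi,\phi_0)$ be a monoidal comonad on $\C$. The
coaction of a coalgebra $A$ is written $\gamma_A$. The category $\C^G$ is
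monoidal, and $U:\C^G \to \C$ is strict monoidal and faithful. Its right adjoint
$R$ takes $X$ to the cofree coalgebra $(GX,\delta_X)$. In $\C^G$ there is a
natural equalizer
\begin{equation}\label{eq-cobar}
    A \xrightarrow{\ \gamma_A\ } RUA \rightrightarrows RURUA.
\end{equation}
The functor $U$ preserves, reflects, and creates colimits. Hence, when $\C$ is
closed, the tensor product of $\C^G$ preserves colimits in each variable, and
in particular preserves epimorphisms and regular epimorphisms.

An epimorphism is \emph{extremal} when it factors through no proper subobject
of its codomain. Regular epimorphisms are extremal. The following observation
is of a standard kind; compare the treatment of epimorphisms onto invertible
objects in~\cite{Br}.

\begin{proposition}\label{prop-unit}
Suppose the tensor product of a monoidal category preserves epimorphisms in each
variable. An epimorphism $\lambda:P \to I$ is a coequalizer of
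\[
    \lambda \ox 1,\ 1 \ox \lambda:P \ox P \rightrightarrows P
\]
if it is regular, or if it is extremal and this pair has a coequalizer.
\end{proposition}

\begin{proof}
Suppose $h(\lambda \ox 1) = h(1 \ox \lambda)$. For each $u:Y \to P$ we have
\[
    hu(\lambda \ox 1_Y) = h(\lambda \ox 1_P)(1_P \ox u) = h(1_P \ox \lambda u).
\]
As $\lambda \ox 1_Y$ is an epimorphism, $\lambda u = \lambda v$ implies
$hu = hv$. If $\lambda$ is regular, it follows that $h$ factors through
$\lambda$.

In the second case let $q:P \to Q$ be the coequalizer and write $\lambda = mq$.
Then $m$ is an epimorphism, and $m \ox 1_Q = 1_Q \ox m$ because the two sides
agree after composition with $q \ox q$. The calculation above, with $m$ for
$\lambda$ and $1_Q$ for $h$, shows that $m$ is a monomorphism. So $m$ is
invertible.
\end{proof}

\section{Fusion functors and integrals}\label{sec-fusion}

In this section $G$ is a monoidal comonad on a closed monoidal category $\C$.

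\begin{definition}
A \emph{fusion functor} for $G$ is a functor $F:\C \to \C^G$ having a right
adjoint $V$, together with a functor $U':\C^G \to \C$ and isomorphisms
\[
    r_{X,A}:FX \ox A \to F(X \ox UA), \qquad
    l_{B,X}:B \ox FX \to F(U'B \ox X),
\]
natural in $X \in \C$ and $A,B \in \C^G$, such that the following square
commutes.
\begin{equation}\tag{Axiom 1}
\vcenter{\xymatrix@C=12ex@R=6ex{
    B \ox FX \ox A \ar[r]^-{1 \ox r_{X,A}} \ar[d]_-{l_{B,X} \ox 1}
    & B \ox F(X \ox UA) \ar[d]^-{l_{B,X \ox UA}} \\
    F(U'B \ox X) \ox A \ar[r]^-{r_{U'B \ox X,A}} & F(U'B \ox X \ox UA)}}
\end{equation}
\end{definition}

No other coherence is required, and none of $F$, $V$, $U'$ is assumed to be
monoidal. We write $\eta:1 \to VF$ and $\xi:FV \to 1$ for the unit and counit,
$T = VF$ for the monad, and $\Psi:\C^G \to \C^T$ for the comparison functor.
Thus $V$ is monadic when $\Psi$ is an equivalence.

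Call a coalgebra \emph{free} when it is isomorphic to some $FX$. The tensor
product of a free coalgebra with any coalgebra is free. An \emph{integral} for
$F$ is a coalgebra morphism $\lambda:FJ \to I$, where $J$ is any object of $\C$.
Consider the following condition.
\begin{equation}\tag{Axiom 2}
    \text{Some integral $\lambda:FJ \to I$ is a regular epimorphism in $\C^G$.}
\end{equation}
If $\C$ has coequalizers then, by Proposition~\ref{prop-unit} and since $U$
preserves and reflects coequalizers, it is equivalent to ask that $U\lambda$ be
an extremal epimorphism in $\C$. If $V$ is monadic then Axiom~2 holds with
$\lambda = \xi_I$.

Whenever Axiom~2 holds we fix $\lambda$ and put $P = FJ$. In that case $U'$ is
faithful. For $U'u = U'v$ implies $u \ox 1_P = v \ox 1_P$, hence
$u(1 \ox \lambda) = v(1 \ox \lambda)$, and hence $u = v$.

\begin{proposition}\label{prop-counit}
Under Axiom~2, each $\xi_A:FVA \to A$ is a coequalizer of $FV\xi_A$ and
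$\xi_{FVA}$. Consequently $\Psi$ is fully faithful.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-unit}, there is a coequalizer
\begin{equation}\label{eq-pres}
    P \ox P \ox A \rightrightarrows P \ox A \xrightarrow{\ \lambda \ox 1\ } A.
\end{equation}
Since $P \ox A$ is free, $\lambda \ox 1 = \xi_A s$ for some $s$. In particular
$\xi_A$ is an epimorphism.

Suppose $h:FVA \to B$ satisfies $h \circ FV\xi_A = h \circ \xi_{FVA}$. If
$u:FX \to FVA$ has transpose $\tilde{u}:X \to VFVA$, then
\[
    hu = h \circ \xi_{FVA} \circ F\tilde{u} = h \circ F(V\xi_A \circ \tilde{u}),
\]
and $V\xi_A \circ \tilde{u}$ is the transpose of $\xi_A u$. So, for parallel
morphisms $u,v$ with free domain, $\xi_A u = \xi_A v$ implies $hu = hv$.

It follows that $hs$ coequalizes the pair in~\eqref{eq-pres}, so that
$hs = f(\lambda \ox 1)$ for some $f:A \to B$. The two morphisms $\lambda \ox 1$
and $s(1 \ox \xi_A)$ from $P \ox FVA$ to $FVA$ agree after composition with
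$\xi_A$. Therefore
\[
    h(\lambda \ox 1) = hs(1 \ox \xi_A) = f\xi_A(\lambda \ox 1),
\]
and $h = f\xi_A$. The last assertion is the usual first step of Beck's theorem.
\end{proof}

The next proposition is a form of Dubuc's adjoint triangle argument~\cite{Du}.

\begin{proposition}\label{prop-rep}
Assume Axiom~2, and that either $\C$ has coequalizers or $V$ is monadic. If
$\Sigma:(\C^G)^\op \to \Set$ takes coequalizers to equalizers and $\Sigma F$ is
representable, then $\Sigma$ is representable.
\end{proposition}

\begin{proof}
Write $s \cdot f$ for $\Sigma(f)(s)$. Let $t \in \Sigma FY$ be a universal
element for $\Sigma F$. For $s \in \Sigma A$, define $x_s:VA \to Y$ by
$s \cdot \xi_A = t \cdot Fx_s$, and put $a = x_t:TY \to Y$. Naturality of $\xi$
gives $x_{s \cdot f} = x_s \circ Vf$. Applying this to both sides of the
equation defining $x_s$, we find
\begin{equation}\label{eq-xs}
    x_s \circ V\xi_A = a \circ Tx_s.
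\end{equation}
Also $t \cdot F(a\eta_Y) = t$, so that $a\eta_Y = 1$. Together with the case
$s = t$ of~\eqref{eq-xs}, this says that $(Y,a)$ is a $T$-algebra. Under either
hypothesis, therefore, $Fa$ and $\xi_{FY}$ have a coequalizer $q:FY \to K$.
There is a unique $k \in \Sigma K$ with $k \cdot q = t$.

By~\eqref{eq-xs},
\[
    q \circ Fx_s \circ FV\xi_A = q \circ \xi_{FY} \circ FTx_s
    = q \circ Fx_s \circ \xi_{FVA}.
\]
So Proposition~\ref{prop-counit} provides $\theta(s):A \to K$ with
$\theta(s)\xi_A = q \circ Fx_s$. This defines a natural transformation
$\theta:\Sigma \to \C^G(-,K)$. We have $k \cdot \theta(s) = s$, because the two
sides have the same image under the injection $\Sigma(\xi_A)$. Finally
$\theta(t) = q$, whence $\theta(k)q = q$ and $\theta(k) = 1_K$. Thus
$\theta(k \cdot f) = f$ for all $f$, and $\theta$ is invertible.
\end{proof}

\begin{theorem}\label{thm-monadic}
Suppose $\C$ has coequalizers. The right adjoint $V$ of a fusion functor is
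monadic if and only if Axiom~2 holds.
\end{theorem}

\begin{proof}
It remains to show that, under Axiom~2, each $T$-algebra $(Y,a)$ is isomorphic
to some $\Psi K$. Put $\Sigma_0 A = \C^T(\Psi A,(Y,a))$, so that
$\Sigma_0 F \cong \C(-,Y)$. Let $\Sigma A$ be the equalizer of the pair
\[
    \Sigma_0(P \ox A) \rightrightarrows \Sigma_0(P \ox P \ox A)
\]
coming from~\eqref{eq-pres}. Using $r$, these two sets are naturally isomorphic
to $\C(J \ox UA,Y)$ and $\C(J \ox UP \ox UA,Y)$. As functors of $A$ they take
coequalizers to equalizers, and hence so does $\Sigma$.

The morphisms $\lambda \ox 1$ induce a natural transformation
$\Sigma_0 \to \Sigma$. We claim that it is invertible at $A = FX$. By means of
$l$, the coequalizer~\eqref{eq-pres} is then isomorphic to the image under $F$
of a fork
\[
    U'(P \ox P) \ox X \rightrightarrows U'P \ox X \to U'I \ox X.
\]
Since $F$ preserves coequalizers, \eqref{eq-pres} is also isomorphic to the
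image under $F$ of the coequalizer of this pair. As $\Sigma_0F$ is
representable, $\Sigma_0$ takes~\eqref{eq-pres} to an equalizer. This proves the
claim.

Proposition~\ref{prop-rep} now gives a coalgebra $K$ representing $\Sigma$. We
have bijections
\[
    \C^T(\Psi A,\Psi K) \cong \C^G(A,K) \cong \C^T(\Psi A,(Y,a)),
\]
natural for $A$ in the full subcategory of free coalgebras. The functor $\Psi$
identifies that subcategory with the category of free $T$-algebras, which is
dense in $\C^T$. Hence $\Psi K \cong (Y,a)$.
\end{proof}

\begin{corollary}\label{cor-closed}
If $V$ is monadic then $\C^G$ is closed, whether or not $\C$ has coequalizers,
and there are natural isomorphisms
\[
    V[A,B]_l \cong [UA,VB]_l \qquad\text{and}\qquad V[A,B]_r \cong [U'A,VB]_r.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-rep} to $\C^G(- \ox A,B)$ and $\C^G(A \ox -,B)$.
Their composites with $F$ are isomorphic to $\C(- \ox UA,VB)$ and
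$\C(U'A \ox -,VB)$.
\end{proof}

\section{Star-autonomous categories of coalgebras}\label{sec-star}

We write $\bS$ and $\bS'$ for the functors associated with a raiser $K$ in
$\C^G$.

\subsection{The criterion}

\begin{proposition}\label{prop-suff}
Suppose $\C$ is closed and $F$ is a fusion functor for $G$ with $V$ monadic. If
$K$ is a coalgebra for which $D = VK$ is (left) dualizing in $\C$, then $K$ is
(left) dualizing in $\C^G$. Moreover, $V\bS \cong SU$ and $V\bS' \cong S'U'$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor-closed}, $K$ is a raiser and the last sentence holds.
Suppose $S'$ is fully faithful. Fix a coalgebra $A$, put $B = \bS\bS'A$, and let
$g:B \ox \bS'A \to K$ be evaluation. We shall show that $\alpha_A:A \to B$ is a
monomorphism through which a regular epimorphism factors. We use the natural
isomorphism
\begin{equation}\label{eq-l}
    \C^G(A \ox FX,K) \cong \C(U'A \ox X,D)
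\end{equation}
obtained from $l$ and the adjunction $F \dashv V$.

Each $h:A \ox Y \to K$ in $\C^G$ is $e'_A(1 \ox \hat{h})$ for a unique
$\hat{h}:Y \to \bS'A$. So, if $\alpha_A u = \alpha_A v$, then
$h(u \ox 1) = h(v \ox 1)$ for all $h$. By~\eqref{eq-l} this gives
$S'U'u = S'U'v$. Since $S'$ and $U'$ are faithful, $u = v$. Thus $\alpha_A$ is a
monomorphism.

Next put $h^\sharp = g(1 \ox \hat{h}):B \ox Y \to K$. The assignment
$h \mapsto h^\sharp$ is natural in the coalgebra $Y$. Taking $Y = FX$ and
using~\eqref{eq-l}, we obtain a natural transformation
\[
    \C(U'A \ox -,D) \to \C(U'B \ox -,D).
\]
As $S'$ is full, it is induced by a morphism $\rho:U'B \to U'A$ of $\C$. Define
\[
    \rho_X = l_{A,X}^{-1} \circ F(\rho \ox 1) \circ l_{B,X}:
    B \ox FX \to A \ox FX.
\]
Then $h^\sharp = h\rho_X$ for all $h:A \ox FX \to K$. By Axiom~1 and the
naturality of $r$, the square
\[
\xymatrix@C=10ex@R=5ex{
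    B \ox FX \ox Y \ar[r]^-{\rho_X \ox 1} \ar[d]_-{1 \ox r_{X,Y}}
    & A \ox FX \ox Y \ar[d]^-{1 \ox r_{X,Y}} \\
    B \ox F(X \ox UY) \ar[r]^-{\rho_{X \ox UY}} & A \ox F(X \ox UY)}
\]
commutes. Its vertical sides are invertible, so naturality of
$h \mapsto h^\sharp$ gives
\[
    h^\sharp = h(\rho_X \ox 1) \qquad \text{for all } h:A \ox FX \ox Y \to K.
\]

Now take $X = J$, $Y = \bS'A$, and $h = e'_A(1 \ox \lambda \ox 1)$, so that
$\hat{h} = \lambda \ox 1$. With $f = (1 \ox \lambda)\rho_J:B \ox P \to A$, the
last equation reads
\[
    g(1 \ox \lambda \ox 1) = e'_A(f \ox 1) = g(\alpha_A f \ox 1).
\]
By the universal property of $g$, we have
$\alpha_A f = 1 \ox \lambda:B \ox P \to B$. This is a regular epimorphism, so
$\alpha_A$ is invertible.

The only property of $U$ and $U'$ used in this argument, beyond the definition
of fusion functor, is faithfulness. We may therefore reverse the tensor products
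and interchange $(U,r)$ with $(U',l)$. This shows that $\beta$ is invertible in
$\C^G$ when $S$ is fully faithful.
\end{proof}

Every dualizing object of $\C^G$ arises in this way.

\begin{proposition}\label{prop-nec}
Suppose $D$ is dualizing in $\C$ and $K$ is dualizing in $\C^G$. Then
$F = \bS RS'$ is a fusion functor with $U' = SSU\bS'\bS'$. Its right adjoint
$V = SU\bS'$ is monadic, and $VK \cong D$.
\end{proposition}

\begin{proof}
We write $\br{-}$ for both $\C(-,D)$ and $\C^G(-,K)$. For each coalgebra $Z$,
let $\kappa_{X,Z}$ be the natural isomorphism
\[
    \br{FX \ox Z} \cong \C^G(Z,RS'X) \cong \C(UZ,S'X) \cong \br{X \ox UZ}.
\]
Then
\[
    \C^G(FX,A) \cong \br{FX \ox \bS'A} \cong \br{X \ox U\bS'A} \cong \C(X,VA),
\]
so $F \dashv V$. The functor $V$ is the composite of the monadic functor $U^\op$
with two equivalences, and so is monadic. Since $\bS'K \cong I$, we have
$VK \cong SI \cong D$.

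Using rotation in $\C^G$, then $\kappa$, and then rotation in $\C$, we obtain a
natural isomorphism $\kappa'_{B,X,Z}$ as the composite
\begin{align*}
    \br{B \ox FX \ox Z} &\cong \br{FX \ox Z \ox \bS'\bS'B} \\
    &\cong \br{X \ox UZ \ox U\bS'\bS'B} \cong \br{U'B \ox X \ox UZ}.
\end{align*}
By Yoneda, there are unique natural isomorphisms $r$ and $l$ such that
\begin{align}
    \kappa_{X,A \ox Z} \circ \br{r_{X,A} \ox 1_Z} &= \kappa_{X \ox UA,Z},
    \label{eq-k1} \\
    \kappa'_{B,X,Z} \circ \br{l_{B,X} \ox 1_Z} &= \kappa_{U'B \ox X,Z}
    \label{eq-k2}
\end{align}
for all $Z$. Equation~\eqref{eq-k1} with $Z \ox \bS'\bS'B$ in place of $Z$,
together with the naturality of rotation, gives
\begin{equation}\label{eq-k3}
    \kappa'_{B,X,A \ox Z} \circ \br{1_B \ox r_{X,A} \ox 1_Z}
    = \kappa'_{B,X \ox UA,Z}.
\end{equation}
Let $w$ be either route around Axiom~1. Then
\[
    \kappa'_{B,X,A \ox Z} \circ \br{w \ox 1_Z} = \kappa_{U'B \ox X \ox UA,Z}.
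\]
For the upper route this follows from~\eqref{eq-k3} and then~\eqref{eq-k2}; for
the lower route, from~\eqref{eq-k2} and then~\eqref{eq-k1}. As this holds for
all $Z$, the two routes are equal.
\end{proof}

For a dualizing object $D$ of $\C$, we need one more condition on $F$.
\begin{equation}\tag{Axiom 3}
    \text{The object $D$ admits an algebra structure for the monad $T = VF$.}
\end{equation}

\begin{theorem}\label{thm-main}
Let $G$ be any monoidal comonad on a $*$-autonomous category $\C$ with dualizing
object $D$. The following are equivalent.
\begin{enumerate}[{\upshape (i)}]
\item The monoidal category $\C^G$ is $*$-autonomous.
\item There is a fusion functor for $G$ which satisfies Axiom~3 and whose right
adjoint is monadic.
\end{enumerate}
If $\C$ has coequalizers, they are also equivalent to:
\begin{enumerate}[{\upshape (i)}]
\setcounter{enumi}{2}
\item There is a fusion functor for $G$ satisfying Axioms~2 and~3.
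\end{enumerate}
For any such fusion functor, a coalgebra $K$ is dualizing if and only if $VK$ is
dualizing. Thus $\Psi$ identifies the dualizing objects of $\C^G$ with the
$T$-algebras whose underlying object is dualizing in $\C$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-nec} shows that (i) implies (ii), and
Theorem~\ref{thm-monadic} shows that (ii) and (iii) are equivalent when $\C$ has
coequalizers. Under (ii) there is a coalgebra $K_0$ with $VK_0 \cong D$, and it
is dualizing by Proposition~\ref{prop-suff}. The same proposition shows that $K$
is dualizing whenever $VK$ is. Conversely, let $K$ be dualizing and let $\bS$ be
the functor associated with $K_0$. Then $K \cong \bS L$ for an invertible
coalgebra $L$. So $VK \cong SUL$, which is dualizing because $UL$ is invertible.
\end{proof}

\begin{remark}
If $G$ is a $*$-autonomous comonad in the sense of~\cite{PS}, then
$U\bS' = S'U$, and so $V \cong U$ in Proposition~\ref{prop-nec}. In the other
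direction, suppose $G$ is the right adjoint of a Hopf monad $T$, so that
$\C^G \cong \C^T$. The Hopf operators of the free $T$-algebra functor are
invertible~\cite[Theorem~2.15]{BLV}, and their inverses make it a fusion functor
with $V = U' = U$. Here $V$ is automatically monadic, Axiom~3 is the condition of
Hasegawa and Lemay~\cite{HL}, and Corollary~\ref{cor-closed} says that $U$
preserves internal homs.
\end{remark}

\subsection{Left dualizing objects}

Proposition~\ref{prop-suff} is a sufficient condition for left $*$-autonomy. The
following test, which involves no fusion functor, is also necessary.

\begin{proposition}\label{prop-left}
Let $G$ be a monoidal comonad on any monoidal category $\C$. A raiser $K$ in
$\C^G$ is left dualizing if and only if $\alpha$ is invertible at $K$ and at
every cofree coalgebra.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Put $M = RU$. We first show that $\bS\bS'\gamma_A$
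is a monomorphism for each coalgebra $A$. This means that two morphisms
$Y \ox \bS'A \to K$ are equal if they agree after composition with
$1 \ox \bS'\gamma_A$. It is true for $A = K$, since $\alpha_K$ and $\alpha_{MK}$
are invertible.

Put $\sigma = Me'_A \circ \phi \circ (1 \ox \gamma):MA \ox \bS'A \to MK$, so that
$\sigma(\gamma_A \ox 1) = \gamma_K e'_A$. Define
$m:\bS'A \ox \bS'K \to \bS'A$ and $u:\bS'A \ox \bS'MK \to \bS'MA$ by
\[
    e'_A(1 \ox m) = e'_K(e'_A \ox 1), \qquad
    e'_{MA}(1 \ox u) = e'_{MK}(\sigma \ox 1).
\]
Then $\bS'\gamma_A \circ u = m(1 \ox \bS'\gamma_K)$, and the morphism
$I \to \bS'K$ corresponding to $1_K$ provides a section of $m$. Suppose
$f,g:Y \ox \bS'A \to K$ agree after $1 \ox \bS'\gamma_A$. Then $f(1 \ox m)$ and
$g(1 \ox m)$ agree after $1 \ox 1 \ox \bS'\gamma_K$. They are equal by the case
$A = K$, and so $f = g$.

The monomorphism $\alpha_{MA}^{-1} \circ \bS\bS'\gamma_A$ equalizes the pair
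in~\eqref{eq-cobar}, since $\alpha$ is natural and $\alpha_{MMA}$ is invertible.
It is therefore $\gamma_A w$ for a monomorphism $w:\bS\bS'A \to A$. Naturality
also gives $w\alpha_A = 1$. Hence $w$ and $\alpha_A$ are invertible.
\end{proof}

\section{Hopf comonads and contramodules}\label{sec-hopf}

For any monoidal comonad there are coalgebra morphisms
\begin{align*}
    r_{X,A} &= \phi(1 \ox \gamma_A):RX \ox A \to R(X \ox UA), \\
    l_{A,X} &= \phi(\gamma_A \ox 1):A \ox RX \to R(UA \ox X).
\end{align*}
They satisfy Axiom~1, with $U' = U$, by the associativity of $\phi$. We call $G$
a \emph{Hopf comonad} when they are invertible. By~\cite[Theorem~2.15]{BLV},
this says that $G$ is a Hopf monad on $\C^\op$. It should not be confused with
the condition that $G$ be right adjoint to a Hopf monad on $\C$.

In this section $\C$ is closed and has equalizers and coequalizers, and $G$ is a
Hopf comonad with a right adjoint $T$. Then $T$ is a monad~\cite{EM}. Its
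algebras are called \emph{contramodules}, as they are for corings~\cite{BBW,Po}.
We have $\C^G(RX,RY) \cong \C(X,TY)$, so it follows from~\eqref{eq-cobar} that
$R$ has a right adjoint $V$, with $VR \cong T$ as monads. Thus $R$ is a fusion
functor. An integral for it is a morphism $\lambda:GJ \to I$ with
\[
    G\lambda \circ \delta_J = \phi_0 \circ \lambda,
\]
and we call this an \emph{integral for $G$}.

\begin{theorem}\label{thm-hopf}
Let $K$ be a coalgebra.
\begin{enumerate}[{\upshape (i)}]
\item If $VK$ is dualizing, then $R$ satisfies Axiom~2 and $K$ is dualizing.
\item If $G$ is conservative and $K$ is dualizing, then $VK$ is dualizing.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ and $S'$ be associated with the raiser $D = VK$ of $\C$. Define
\[
    p_X = \xi_K \circ Re_X \circ \phi:RSX \ox RX \to K.
\]
If $f:A \to RX$ has transpose $f':UA \to X$, then
\[
    p_X(1 \ox f) = \xi_K \circ R(e_X(1 \ox f')) \circ r_{SX,A}.
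\]
So the function $\C^G(A,RX) \to \C^G(RSX \ox A,K)$ induced by $p_X$ is
isomorphic to
\[
    \C(UA,\beta_X):\C(UA,X) \to \C(UA,S'SX) \cong \C(SX \ox UA,D).
\]
Hence $p_X$ exhibits $RX$ as $[RSX,K]_r$ if and only if $R\beta_X$ is invertible.
The same calculation with $l$ shows that the function
$\C^G(A,RSX) \to \C^G(A \ox RX,K)$ induced by $p_X$ is isomorphic to the
bijection $\C(UA,SX) \cong \C(UA \ox X,D)$. Hence $p_X$ always exhibits $RSX$ as
$[RX,K]_l$.

Suppose $K$ is dualizing. Then $\beta_{RX}$ is invertible, which means that
$p_X$ does exhibit $RX$ as $[RSX,K]_r$. So $R\beta_X$ is invertible. If $G$ is
conservative then so is $R$, and $\beta_X$ is invertible. Reversing the tensor
product gives the same for $\alpha_X$. This proves (ii).

Now suppose $D$ is dualizing, so that $p_X$ has both universal properties. For
$M = RX$ write $M^* = RSX$. For cofree $M$ and $N$ we obtain bijections
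\[
    \C^G(M,N) \cong \C^G(N^* \ox M,K) \cong \C^G(N^*,M^*).
\]
Thus $M \mapsto M^* = [M,K]_l$ is a fully faithful contravariant endofunctor of
the full subcategory of cofree coalgebras. It is essentially surjective because
$S$ is. Write $K$ as an equalizer of cofree coalgebras
$M_0 \rightrightarrows M_1$, and let $M_0^* \to Q$ be the coequalizer of
$M_1^* \rightrightarrows M_0^*$. Then $\C^G(Q,M^*)$ is the equalizer of
$\C^G(M,M_0) \rightrightarrows \C^G(M,M_1)$, and so
\[
    \C^G(Q,M^*) \cong \C^G(M,K) \cong \C^G(I,M^*)
\]
naturally in the cofree coalgebra $M$. Therefore $\C^G(Q,-)$ and $\C^G(I,-)$ are
isomorphic on the full subcategory of cofree coalgebras. By~\eqref{eq-cobar} they
are isomorphic on $\C^G$, whence $Q \cong I$. So $M_0^* \to Q \cong I$ is an
integral as in Axiom~2. By Theorem~\ref{thm-monadic} and
Proposition~\ref{prop-suff}, $K$ is dualizing.
\end{proof}

A $*$-autonomous category is equivalent to its opposite, so it has equalizers as
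soon as it has coequalizers. We thus obtain a criterion in which no fusion
functor has to be chosen.

\begin{corollary}\label{cor-hopf}
Let $G$ be a conservative Hopf comonad with a right adjoint on a $*$-autonomous
category $\C$ with coequalizers. Then $\C^G$ is $*$-autonomous if and only if
\begin{enumerate}[{\upshape (i)}]
\item some integral $GJ \to I$ is an extremal epimorphism in $\C$, and
\item some dualizing object of $\C$ admits a contramodule structure.
\end{enumerate}
In that case $\C^G$ is equivalent to the category of contramodules, and its
dualizing objects correspond to the contramodules which are dualizing in $\C$.
\end{corollary}

\begin{proof}
If $K$ is dualizing then, by Theorem~\ref{thm-hopf}, the contramodule $VK$ is
dualizing and Axiom~2 holds. The rest is Theorem~\ref{thm-main} with $F = R$.
\end{proof}

\section{Hopf algebras and other examples}\label{sec-examples}

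\subsection{Comodules over a Hopf algebra}

The modules over a Hopf algebra with invertible antipode in a braided
$*$-autonomous category always form a $*$-autonomous
category~\cite[Section~5]{PS}. For comodules the answer is different.

\begin{theorem}\label{thm-comod}
Let $H$ be a Hopf algebra with invertible antipode in a braided $*$-autonomous
category $\C$ with coequalizers. The monoidal category of left $H$-comodules is
$*$-autonomous if and only if, for some object $J$, there is a comodule morphism
$H \ox J \to I$ from the cofree comodule which is an extremal epimorphism in
$\C$.
\end{theorem}

\begin{proof}
The comonad $G = H \ox -$ is a Hopf comonad, by the corresponding fact for
monads~\cite[Section~2]{BLV} applied to $\C^\op$. It has the right adjoint
$T = [H,-]_r$. It is conservative, since the unit and counit of $H$ make the
identity functor a retract of $G$. The unit of $H$ is a morphism of coalgebras,
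so it gives a comonad morphism $1 \to G$, whose mate is a monad morphism
$T \to 1$. Hence every object of $\C$ admits a contramodule structure. Now apply
Corollary~\ref{cor-hopf}.
\end{proof}

From now on $k$ is the field of complex numbers. A Hopf algebra over $k$ is
\emph{co-Frobenius} when it has a nonzero comodule morphism $H \to k$. It is
classical that $H$ is then a projective generator for its
comodules~\cite[Chapter~5]{DNR}; this is the prototype of
Theorem~\ref{thm-monadic}.

\begin{example}\label{ex-chu}
Let $\C$ be the Chu category of pairs $(X,X')$ of vector spaces equipped with a
pairing $X \ox X' \to k$ (see the appendix to~\cite{B79}). It is symmetric,
$*$-autonomous, complete, and cocomplete. The first projection
$\pi:\C \to \Vect$ is strong monoidal and has both adjoints. The left adjoint
$X \mapsto (X,X^*)$ is a strong monoidal section of $\pi$. By means of it, an
ordinary Hopf algebra $H$ with invertible antipode becomes one in $\C$.

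\emph{The $H$-comodules in $\C$ form a $*$-autonomous category if and only if $H$
is co-Frobenius.} Indeed, a nonzero comodule morphism $H \to k$ is a split
epimorphism in $\Vect$, and so in $\C$. Conversely, suppose the integral
$\lambda:H \ox J \to I$ is an epimorphism. Then $\pi\lambda$ is surjective, and
$\pi\lambda(- \ox y):H \to k$ is a nonzero comodule morphism for some
$y \in \pi J$.

Thus $H = k[x,x^{-1}]$, with $x$ grouplike, gives a $*$-autonomous category. No
duality on it lies over a duality on $\C$. For $U\bS \cong SU$ would give $U$,
and hence $G$, a left adjoint, whereas $\pi G \cong H \ox \pi(-)$ does not
preserve infinite products.

On the other hand $H = k[x]$, with $x$ primitive, is not co-Frobenius: a
comodule morphism $H \to k$ vanishes on all derivatives. So here $\C^G$ is not
$*$-autonomous, although $G$ is a Hopf comonad and the dualizing object of $\C$
is both a coalgebra and a contramodule. In particular, Axiom~2 cannot be omitted
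from Theorem~\ref{thm-main}.
\end{example}

\subsection{The remaining hypotheses}

In each example below, $U$ is an exact, faithful, strong monoidal functor
between abelian categories and has a right adjoint. By Beck's theorem its domain
is monoidally equivalent to $\C^G$ for the induced comonad $G$. All vector
spaces are now finite dimensional.

\begin{example}\label{ex-gor}
\emph{No dualizing object of $\C$ need be a coalgebra.} Let $\C$ be the category
of modules over $\Lambda = k[x,y]/(x,y)^2$, and let $U = \Lambda \ox_k -$ be
defined on vector spaces. Then $\C^G$ is $*$-autonomous. As $\Lambda$ is local,
the only dualizing object of $\C$ up to isomorphism is the linear dual
$\Lambda^*$. It is not a free module, and so has no coalgebra structure. It is,
however, the contramodule $Vk$, where $V = \mathrm{Hom}_k(\Lambda,-)$.
\end{example}

Let $\E$ be the symmetric monoidal category of pairs $X = (X_+,X_-)$ of vector
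spaces, with
\begin{equation}\label{eq-E}
    X \ox Y = \big(X_+ \ox Y_+,\ (X_+ \ox Y_-) \oplus (X_- \ox Y_+)\big).
\end{equation}
The object $x = (0,k)$ is dualizing, with $SX = (X_-^*,X_+^*)$. Every invertible
object is isomorphic to $I = (k,0)$, so $x$ is the only dualizing object up to
isomorphism.

\begin{example}
\emph{Axiom~3 cannot be omitted.} Decompose each representation $X$ of the
quaternion group as $X_+ \oplus X_-$ according to the action of the central
element $-1$, and give the category of representations the tensor
product~\eqref{eq-E}. Let $U$ be restriction to the centre, with values in
$\C = \E$. Then $R$ is induction and $V = U$. The comonad is conservative, and is
Hopf by the projection formula. Axiom~2 holds because the trivial representation
is a quotient of $RI$. Since $-1$ is a commutator, there is no representation $K$
with $VK \cong x$. By Theorem~\ref{thm-hopf}, $\C^G$ is not $*$-autonomous.
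\end{example}

\begin{example}
\emph{The fusion functor need not be an adjoint of $U$.} Let $U:\E \to \E$ be
given by $UX = (X_+,X_- \oplus X_-)$. Both adjoints of $U$ are given by the same
formula. They are not fusion functors, since $RI \ox x$ has dimension $1$ while
$R(I \ox Ux)$ has dimension $4$. Proposition~\ref{prop-nec} gives instead
$FX = (X_+ \oplus X_+,X_-)$.
\end{example}

\begin{example}
\emph{One cannot require $U' = U$ in Theorem~\ref{thm-main}, nor omit
conservativity from Corollary~\ref{cor-hopf}.} Consider the monoid with zero
$\{1,x_0,x_1,x_2,z,0\}$ in which $x_ix_{i+1} = z$, with indices modulo $3$, and
all other products of two elements different from $1$ are $0$. Let $\C$ be the
category of vector spaces graded by the nonzero elements, with the convolution
tensor product in which terms of degree $0$ are discarded. Name the simple
objects by their degrees. Then $z$ is the only dualizing object up to
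isomorphism, and $Sx_{i+1} = x_i$. Let $U:\E \to \C$ be the full embedding with
$Ux = x_0$.

Take a fusion functor as in Theorem~\ref{thm-main}(ii). Since $\E$ is symmetric,
Proposition~\ref{prop-suff} gives
\[
    S'U'x \cong V\bS'x \cong V\bS x \cong SUx.
\]
Hence $U'x \cong SSx_0 = x_1$, which is not isomorphic to $Ux$.

The comonad $G$ is the projection onto the degrees $1$ and $x_0$, and is its own
right adjoint. It is Hopf, since multiplying any other degree by $1$ or $x_0$, on
either side, never gives $1$ or $x_0$. As $Tz = 0$, the object $z$ admits no
contramodule structure. Nevertheless $\C^G \simeq \E$ is $*$-autonomous.
\end{example}

\end{document}
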